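\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\muML}{\mu\mathrm{ML}}
\newcommand{\mucML}{\mu_C\mathrm{ML}}
\newcommand{\mudML}{\mu_D\mathrm{ML}}
\newcommand{\wmso}{\mathrm{WMSO}}
\newcommand{\nmso}{\mathrm{NMSO}}
\newcommand{\mso}{\mathrm{MSO}}
\newcommand{\bis}{\underline{\leftrightarrow}}
\newcommand{\code}[1]{[\![#1]\!]}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\act}{\mathsf{active}}
\newcommand{\bb}{\mathbb}
\renewcommand{\phi}{\varphi}

\title{The Reach of the Weak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
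Carreiro, Facchini, Venema and Zanasi identified the bisimulation-invariant part of weak monadic second-order logic with the continuous $\mu$-calculus $\mucML$, and conjectured that $\mucML$ is exactly the Borel part of the modal $\mu$-calculus. We prove this conjecture for all alternation-free formulas, for the whole second level of the alternation hierarchy, and for disjunctive automata with priorities $1,2,3$. For these inputs we also decide whether a continuous equivalent exists. At arbitrary alternation depth, we prove the conjecture for properties that are Boolean combinations of $F_\sigma$ sets. Both results rest on new theorems about binary trees. In particular, a Borel language recognised by a nondeterministic automaton with priorities $0,1,2,3$ is weakly definable, which extends the theorem of Skrzypczak and Walukiewicz on B\"uchi automata. The unrestricted conjecture remains open.
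\end{abstract}

\section{Introduction}

\subsection{Expressiveness modulo bisimilarity}

A characterisation theorem explains a modal language as the bisimulation-invariant part of a classical logic. For the modal $\mu$-calculus $\muML$ that logic is monadic second-order logic $\mso$, by a theorem of Janin and Walukiewicz~\cite{JW96}. Carreiro, Facchini, Venema and Zanasi~\cite{CFVZ} found two refinements for labelled transition systems (LTSs):
\begin{align}
\mucML &\equiv \wmso/\bis && \text{(over all LTSs)}, \label{eq:w}\\
\mudML &\equiv \nmso/\bis && \text{(over all LTSs)}. \label{eq:n}
\end{align}
Here $\mudML$ is the alternation-free $\mu$-calculus, and $\mucML\subseteq\mudML$ allows least fixpoints of continuous formulas only, and dually for greatest fixpoints. The set quantifiers of $\wmso$ range over finite sets, and those of $\nmso$ over noetherian sets.

Every $\wmso$-definable property of countable LTSs is Borel. This is why well-foundedness, $\mu x.\Box x$, belongs to $\mudML$ but not to $\mucML$. In the conclusion of~\cite{CFVZ14} the same authors conjectured that there is no other obstruction:
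\begin{equation}\label{eq:conj}
\mucML \;\equiv\; \muML\cap\text{Borel}.
\end{equation}
This would strengthen \eqref{eq:w} considerably. In place of a $\wmso$-definition, an arbitrary Borel definition would suffice, of any countable rank and with no uniformity. Our main result establishes this for a large part of $\muML$.

\begin{theorem}\label{t:main}
Let $\phi\in\muML$, and suppose that $\phi$ or $\neg\phi$ is equivalent to a disjunctive automaton with priorities in $\{1,2,3\}$. Then the following are equivalent:
\begin{enumerate}
\item $\phi$ is equivalent to a formula of $\mucML$;
\item $\phi$ is equivalent to a formula of $\wmso$;
\item $\phi$ is Borel.
\end{enumerate}
Given such an automaton, one can decide whether these conditions hold, and if so compute the formula in~(1).
\end{theorem}

The hypothesis holds, effectively, for every formula in the classes $\Sigma^\mu_2$ and $\Pi^\mu_2$ of the alternation hierarchy, and so for every formula of $\mudML$. The distance between \eqref{eq:w} and \eqref{eq:n} is therefore purely topological:
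\[
\mucML \;\equiv\; \mudML\cap\text{Borel} \;\equiv\; (\nmso\cap\text{Borel})/\bis
\qquad\text{(over all LTSs)}.
\]
Our second result restricts the Borel complexity instead of the alternation depth.

\begin{theorem}\label{t:main2}
If the set of codes of models of $\phi\in\muML$ is a Boolean combination of $F_\sigma$ sets, then $\phi$ is equivalent to a formula of $\mucML$.
\end{theorem}

\subsection{Automata-theoretic results}

On binary trees, the counterpart of \eqref{eq:conj} says that every Borel regular language is weak, that is, $\wmso$-definable. This conjecture is usually attributed to Skurczy\'nski~\cite{Sku}. It is known for deterministic automata~\cite{NW} and game automata~\cite{FMS}, for B\"uchi automata (Skrzypczak and Walukiewicz~\cite{SW}), and for $G_\delta$ and $F_\sigma$ languages (Cavallari, Michalewski and Skrzypczak~\cite{CMS}). Weak definability of B\"uchi languages was first decided in~\cite{CKLV}. Lehtinen and Quickert~\cite{LQ} decide, over all LTSs, whether a $\Pi^\mu_2$-formula has a $\Sigma^\mu_2$-equivalent.

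These results do not give Theorem~\ref{t:main}, even for $\mudML$. An alternation-free formula can say that one part of an infinitely branching tree is well-founded and another part is not. Such a property is neither analytic nor co-analytic, so its binary encoding is neither B\"uchi nor the complement of a B\"uchi language. We extend the theorems of both \cite{SW} and~\cite{CMS}.

\begin{theorem}\label{t:bin}
The following hold for regular languages of binary trees.
\begin{enumerate}
\item Suppose that $L$ or its complement is recognised by a nondeterministic automaton with priorities in $\{0,1,2,3\}$. Then $L$ is Borel iff it is weak, and this is decidable from the automaton.
\item If two regular languages are separated by a Boolean combination of $F_\sigma$ sets, then they are separated by a weak language.
\end{enumerate}
\end{theorem}

\subsection{Outline}

Section~\ref{s:02} treats the priorities $0,1,2$ by means of a finite game. One player's strategies yield a separator, and the other's yield a reduction of every Borel set. Section~\ref{s:03} adds the priority $3$ and proves Theorem~\ref{t:bin}(1). Section~\ref{s:bc} proves Theorem~\ref{t:bin}(2). Section~\ref{s:bis} transfers these results to LTSs.

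\subsection{Sources and limits of the method}

The approximations in Sections~\ref{s:02} and~\ref{s:bis} descend from Rabin's separation theorem~\cite{Rab70}. The game of Section~\ref{s:02}, with its two modes and its pumping of a finite-memory strategy, follows \cite{SW} and the ordinal dichotomy of Niwi\'nski, Parys and Skrzypczak~\cite{NPS}; see also~\cite{Boj}. What we add there is the reduction in Lemma~\ref{l:hard}. It uses trees with a unique branch to produce a run that is accepting even on branches where the top priority stops occurring. The congruence of Section~\ref{s:03} is of the kind used in~\cite{BCPS}, and the game of Section~\ref{s:bc} nests the restart mechanism of~\cite{CMS}.

We do not prove \eqref{eq:conj} in full. The argument of Section~\ref{s:03} replaces subtrees along one nondeterministic run, whereas the separators of Section~\ref{s:02} send several runs into the same subtree. The two steps therefore cannot be iterated, and the priorities $1,2,3,4$ are the first case that we leave open.

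\section{Preliminaries}

\subsection{Transition systems and modal automata}

Fix a finite set $\mathsf P$ of proposition letters. An LTS $\bb S$ has a set of states, a successor relation, an initial state, and a colouring $\kappa$ with values in $\wp(\mathsf P)$. For the logics named above we follow~\cite{CFVZ}. All parity conditions require the highest priority seen infinitely often to be even.

A \emph{modal automaton} is a tuple $(A,\Delta,\Omega,a_I)$, where $\Omega$ assigns priorities to states and $\Delta(a,c)$, for a colour $c$, is a positive Boolean combination of formulas $\Diamond b$ and $\Box\bigvee B$ with $b\in A$ and $B\subseteq A$. At a position $(a,s)$ of the acceptance game, $\exists$ marks successors of $s$ with states so as to make $\Delta(a,\kappa(s))$ true. Then $\forall$ picks a successor together with one of its marks.

The automaton is \emph{disjunctive} if each $\Delta(a,c)$ is a disjunction of formulas
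\[
\nabla S=\bigwedge_{b\in S}\Diamond b\wedge\Box\bigvee S.
\]
It is \emph{continuous-weak} if its priorities are $0$ and $1$, they are constant on strongly connected components, and the states in the component of $a$ occur in $\Delta(a,c)$ only under $\Diamond$ when $\Omega(a)=1$ and only under $\Box$ when $\Omega(a)=0$. The classes $\Sigma_2^\mu$ and $\Pi_2^\mu$ correspond to the priorities $\{0,1\}$ and $\{1,2\}$. They are exchanged by negation, and both contain $\mudML$.

\begin{fact}\label{f:modal}
All translations below are effective.
\begin{enumerate}
\item Modal automata and $\muML$ are equally expressive, and formulas that agree on countable LTSs are equivalent~\cite{AN}.
\item Every continuous-weak automaton is equivalent to a formula of $\mucML$. This fragment is closed under negation and translates into $\wmso$~\cite{CFVZ}.
\item A modal automaton with priorities $\{1,2\}$ is equivalent to a disjunctive one with priorities $\{1,2\}$. This is the simulation theorem of~\cite{JW95}, carried out with the breakpoint construction of~\cite{MH}; see also~\cite{AN}.
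\end{enumerate}
\end{fact}

\subsection{Automata on binary trees}

A \emph{tree} is a map $t\colon\{0,1\}^*\to\Sigma$ into a finite alphabet, and $t.v$ is its subtree at the node $v$. Tree automata are nondeterministic parity automata unless stated otherwise, with transitions $(p,a,p_0,p_1)$. We assume that every state has a transition on every letter. A run need not be accepting unless we say so. An automaton has \emph{index} $(i,j)$ if its priorities lie in $\{i,\dots,j\}$, and a \emph{B\"uchi} automaton is one of index $(1,2)$.

\begin{fact}[\cite{Rab69,Rab70,MS}]\label{f:tree}
Regular languages are effectively the $\mso$-definable ones, and their emptiness is decidable. Weak languages are Borel and are effectively B\"uchi. Alternating automata with priorities $\{1,2\}$ translate effectively into B\"uchi automata.
\end{fact}

\subsection{Games}

Parity games are positionally determined, with one strategy for the whole winning region of each player~\cite{EJ}. In a game on a finite graph with an $\omega$-regular winning condition, one of the players has a finite-memory winning strategy, which can be computed~\cite{BL}. Given such a strategy $\sigma$, a \emph{configuration} is a pair of a position and a memory state that occurs at the start of a round in some $\sigma$-guided match. If a configuration occurs twice in a match, the opponent of $\sigma$ can repeat the intervening rounds forever.

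\subsection{Borel sets and codes}

Trees carry the product topology. A pair $(K,L)$ of tree languages is \emph{Borel-hard} if for every Borel set $B\subseteq 2^\omega$ there is a continuous map sending $B$ into $K$ and its complement into $L$. Since the Borel hierarchy does not collapse, no Borel set separates such a pair.

The \emph{Kleene--Brouwer order} on $\omega^{<\omega}$ puts $s<s'$ if $s$ properly extends $s'$, or is smaller at the first place where they differ.

\begin{fact}[{\cite[2.12, 13.7]{Kec}}]\label{f:dst}
\leavevmode
\begin{enumerate}
\item A prefix-closed subset of $\omega^{<\omega}$ has an infinite branch iff it contains an infinite $<$-descending sequence.
\item For each Borel $B\subseteq2^\omega$ there are nonempty prefix-closed sets $T_x\subseteq\omega^{<\omega}$, for $x\in2^\omega$, such that $T_x$ has exactly one infinite branch if $x\in B$, and none otherwise. Whether $s\in T_x$ depends only on the first $|s|$ bits of $x$.
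\end{enumerate}
\end{fact}

For (2), write $B$ as an injective continuous image of a closed subset of $\omega^\omega$, and take the sections of the tree of the graph of this map.

We encode countable LTSs by trees over $\wp(\mathsf P)\times\{\text{present},\text{absent}\}$. The states of the LTS $\dec(t)$ are the root, which is initial, and the present nodes of the form $w0$. The successors of a state $u$ are the states among the nodes $u1^n0$, for $n\geq 0$. We call $u,u1,u11,\dots$ the \emph{spine} of $u$. A \emph{code} of $\bb S$ is a tree $t$ with $\dec(t)$ bisimilar to $\bb S$. It is \emph{saturated} if each successor of a reachable state $u$ is bisimilar to infinitely many successors of $u$.

For a formula or modal automaton $\phi$, let $\code\phi$ be the set of trees $t$ such that $\dec(t)$ satisfies $\phi$. Decoding is a $\wmso$-interpretation. Hence $\code\phi$ is effectively regular for $\phi\in\muML$, and it is weak for $\phi\in\wmso$. We call $\phi$ \emph{Borel} if $\code\phi$ is Borel. Coding and decoding are Borel maps, so for bisimulation-invariant properties this is the usual notion for countable structures.

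\section{Automata of index $(0,2)$}\label{s:02}

The goal of this section is the following separation theorem.

\begin{theorem}\label{t:02}
There is an algorithm that takes an automaton $\bb B$ of index $(0,2)$ for a language $K$, and an arbitrary automaton $\bb A$ for a language $L$. It either reports correctly that $(K,L)$ is Borel-hard, or it returns a language $W\supseteq K$ disjoint from $L$, together with a B\"uchi automaton for the complement of $W$. If $\bb B$ is a B\"uchi automaton, then $W$ is effectively weak.
\end{theorem}

Write $P$, $p_I$ and $\Omega$ for the state set, initial state and priority map of $\bb B$.

\subsection{Approximations}

\begin{definition}
Fix a tree $t$ and a set $X\subseteq\{0,1\}^*\times P$. Consider the game in which, at $(v,p)$, player $\exists$ picks a transition $(p,t(v),p_0,p_1)$ and $\forall$ moves to some $(vi,p_i)$. A match stops as soon as a move leads to a state of priority $2$, and $\exists$ wins it if the pair reached lies in $X$. Infinite matches are decided by the parity condition. Let $J(X)$ be the winning region of $\exists$.

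Let $E_0$ contain all pairs. Put $(v,p)\in E_{k+1}$ if some run from $p$ on $t.v$, accepting or not, has all its pairs in $J(E_k)$. Finally, $K_N$ is the set of trees for which $(\varepsilon,p_I)\in E_N$.
\end{definition}

\begin{lemma}\label{l:approx}
We have $K\subseteq K_N$, and the complement of $K_N$ is effectively B\"uchi. If $\bb B$ is a B\"uchi automaton, then $K_N$ is effectively weak.
\end{lemma}

\begin{proof}
By induction on $k$, all pairs of an accepting run lie in $E_k$. This gives the inclusion.

An alternating automaton for $K_N$ has a copy of $P$ for each set $E_k$ and each set $J(E_k)$. The copy for $E_0$ accepts. In the copy for $E_{k+1}$ all priorities are $0$; here $\exists$ builds a run, and $\forall$ may at any time pass to the copy for $J(E_k)$. That copy plays the game above and passes to the copy for $E_k$ when the match stops. Only the priorities $0$ and $1$ are needed, so the dual automaton has priorities $\{1,2\}$, and Fact~\ref{f:tree} applies.

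If $\bb B$ is B\"uchi, then $\exists$ loses all infinite matches of the game for $J(X)$. By K\"onig's lemma her winning strategies are then finite, so $J(X)$ is $\wmso$-definable from $X$. Again by K\"onig's lemma, $(v,p)\in E_{k+1}$ iff every finite prefix of $t.v$ carries a partial run from $p$ inside $J(E_k)$.
\end{proof}

\subsection{The separation game}

A \emph{slot} is a pair in $P\times\{\idle,\act\}$. Given a slot $(p,m)$, a transition $(p,a,p_0,p_1)$ and a direction $i$, the \emph{target} of the slot is $(p_i,\act)$ if $m=\act$ and $\Omega(p_i)<2$. Otherwise it is $(p_i,\idle)$.

\begin{definition}
A position of the game $\mathcal G$ is a pair $(q,Z)$ of a state of $\bb A$ and a set of slots. Initially $q$ is the initial state of $\bb A$ and $Z=\{(p_I,\idle)\}$. A round has four steps.
\begin{enumerate}
\item $\forall$ \emph{launches} some of the idle slots of $Z$. The set $Z^+$ consists of $Z$ and the slots $(p,\act)$ for which $(p,\idle)$ was launched.
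\item $\exists$ picks a letter and, on this letter, a transition of $\bb A$ from $q$ and a transition of $\bb B$ for each slot of $Z^+$.
\item $\forall$ picks a direction. This determines the next state $q'$ and the set $Z'$ of targets of the slots in $Z^+$. We draw a \emph{plain edge} from each slot of $Z$ to its target, and a \emph{launch edge} from each launched slot $(p,\idle)$ to the target of $(p,\act)$.
\item $\forall$ \emph{selects} one incoming edge for each slot of $Z'$.
\end{enumerate}
The next position is $(q',Z')$. We say that $\forall$ \emph{cheats} if some infinite path of selected edges contains infinitely many launch edges. Player $\exists$ wins if $\forall$ cheats, or if
\begin{itemize}
\item[$(*)$] the states of $\bb A$ satisfy the parity condition, and so do the states of $\bb B$ on every infinite path, starting in any round, that visits active slots only.
\end{itemize}
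\end{definition}

The arena is finite and the winning condition is $\omega$-regular. Thus Theorem~\ref{t:02} follows, with $W=K_N$, from Lemma~\ref{l:approx} and the next two lemmas.

\subsection{From strategies to separators}

\begin{lemma}
Suppose that $\forall$ has a winning strategy $\sigma$ in $\mathcal G$ with $m$ configurations. Then $K_N\cap L=\varnothing$ for $N=2m|P|$.
\end{lemma}

\begin{proof}
In a $\sigma$-guided partial match, every path of selected edges has fewer than $N$ launch edges. Otherwise the same configuration and slot would occur twice on the path, with a launch edge in between. Repeating those rounds would make $\forall$ cheat.

Suppose that $t\in K_N\cap L$. We let $\exists$ play the letters of $t$ and an accepting run of $\bb A$ along the branch chosen by $\sigma$. For each $\ell\le N$ she fixes a positional strategy $g_\ell$ that wins from all of $J(E_\ell)$. She gives each slot a \emph{level} $\ell\leq N$ such that, at the current node $v$,
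\[
(v,p)\in E_\ell\ \text{ for a slot }(p,\idle),\qquad
(v,p)\in J(E_\ell)\ \text{ for a slot }(p,\act).
\]
The initial slot has level $N$.

Assume that all levels are positive at the start of a round. If $(p,\idle)$ has level $\ell$ and is launched, then $(v,p)\in J(E_{\ell-1})$. She gives $(p,\act)$ the level $\ell-1$, unless it is already present with a higher level. For an idle slot of level $\ell$ she picks a transition that keeps both children in $E_\ell$. For an active slot of level $\ell$ she follows $g_\ell$. Each slot of $Z'$ receives the greatest level of a slot whose target it is.

This preserves the invariant. Levels do not drop along plain edges, and they drop by at most one along launch edges. Every slot is reached from the initial slot by a selected path, so by the first paragraph all levels stay positive.

Along an infinite path of active slots the level is nondecreasing, and hence eventually equal to some $\ell$. From then on the path follows $g_\ell$, so it satisfies the parity condition. Thus $(*)$ holds, which contradicts the choice of $\sigma$.
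\end{proof}

\subsection{From strategies to reductions}

\begin{lemma}\label{l:hard}
If $\exists$ wins $\mathcal G$, then $(K,L)$ is Borel-hard.
\end{lemma}

\begin{proof}
Fix a winning strategy for $\exists$, a Borel set $B$, and sets $T_x$ as in Fact~\ref{f:dst}. Given $x$, we prescribe steps 1 and 4 for $\forall$, using the elements of $T_x$ as \emph{tokens} placed on slots.

The empty sequence starts on the initial slot. In step 3, every token moves to the target of its slot. So a token that reaches an idle slot stays on idle slots forever. Suppose that the token $s$ is first on an idle slot at the start of round $r$, and that $sn\in T_x$ for some $n\in\omega$. Then in round $r+n$ player $\forall$ launches the current slot $(p,\idle)$ of $s$, and the token $sn$ is \emph{born} on $(p,\act)$. There are no other launches. At any time there are finitely many tokens, and every slot holds at least one.

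Let $\max z$ be the greatest token on the slot $z$ in the Kleene--Brouwer order. For $z'\in Z'$, player $\forall$ selects the edge by which $\max z'$ arrived. This is the launch edge from the slot of its parent if it was born in this round, and a plain edge otherwise.

Along a selected plain edge from $z$ to $z'$ we have $\max z'=\max z$, because $\max z'$ came from $z$ and all tokens of $z$ move to $z'$. Along a selected launch edge we have $\max z'<\max z$, because $\max z'$ is a child of a token on $z$. The tokens appearing in a match form a prefix-closed subset of $T_x$. By Fact~\ref{f:dst}(1):
\begin{itemize}
\item[$(\dagger)$] if $\forall$ cheats, then $T_x$ has an infinite branch, all of whose initial segments appear as tokens in that match.
\end{itemize}

Letting $\forall$ choose all possible directions, the answers of $\exists$ define a tree $f(x)$ and a run of $\bb A$ on it. Each label depends on finitely many questions about $T_x$, so $f$ is continuous. If $x\notin B$, then $\forall$ never cheats. Hence $(*)$ holds on every branch, and $f(x)\in L$.

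Now let $x\in B$, and let $\beta$ be the unique branch of $T_x$. At a node $v$, consider the longest initial segment of $\beta$ that is on a slot of $Z^+$ in the round played at $v$. Let $\rho(v)$ be the state of that slot. A token is born in the state of its parent, so $\rho$ is a run of $\bb B$ on $f(x)$ from $p_I$. Consider a branch of $f(x)$ and the corresponding match.

Suppose that every initial segment of $\beta$ appears in the match. Each nonempty one moves from an active to an idle slot before the next is born, and at that moment $\rho$ has priority $2$. So $\rho$ is accepting on this branch.

Otherwise, consider the last initial segment of $\beta$ to appear. It never reaches an idle slot, since the next one would then be born. Thus $\rho$ eventually follows a path of active slots. By $(\dagger)$ and the uniqueness of $\beta$, player $\forall$ does not cheat. So $(*)$ holds, and again $\rho$ is accepting on this branch. Therefore $f(x)\in K$.
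\end{proof}

\section{Automata of index $(0,3)$}\label{s:03}

We now allow one more priority, at the price of assuming that a regular separator is given.

\begin{theorem}\label{t:03}
There is an algorithm that takes an automaton $\bb B$ of index $(0,3)$ for a language $K$, and a regular language $M\supseteq K$. It either reports correctly that $M$ is not Borel, or it returns a B\"uchi language that contains the complement of $M$ and is disjoint from $K$.
\end{theorem}

\subsection{A Borel congruence}

A \emph{context} $D$ is a tree with a distinguished antichain of nodes, possibly infinite. The tree $D[s]$ is obtained by putting $s$ at each of these nodes. Write $s\approx s'$ if $D[s]\in M\Leftrightarrow D[s']\in M$ for all contexts $D$. Clearly $M$ is a union of $\approx$-classes.

\begin{lemma}\label{l:cong}
The relation $\approx$ has finitely many classes. They are regular and computable, and they are Borel if $M$ is Borel. If $t'$ arises from $t$ by replacing the subtrees at an antichain by $\approx$-equivalent trees, then $t\approx t'$.
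\end{lemma}

\begin{proof}
Fix an automaton for $M$, and call the set of states accepting a tree its \emph{profile}. By gluing runs, replacing the subtrees at an antichain by trees of the same profiles preserves membership in $M$. So each $\approx$-class is a union of profile classes. For a given profile of $s$, the condition $D[s]\in M$ is an $\mso$-property of $D$, so we can decide which profiles are equivalent. Finitely many contexts distinguish all classes, and each map $s\mapsto D[s]$ is continuous. This gives the claim about Borel sets.

For the last claim, fix one tree of each profile, and substitute these representatives at the antichain in both $t$ and $t'$. Only finitely many pairs of equivalent representatives occur. We can exchange one such pair at a time, at all its occurrences, using the definition of $\approx$. Hence $t\in M$ iff $t'\in M$. The same argument applies to $D[t]$ and $D[t']$ for every $D$.
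\end{proof}

\subsection{Eliminating the top priority}

\begin{proof}[Proof of Theorem~\ref{t:03}]
Let $H$ be the set of $\approx$-classes. For a state $p$ of $\bb B$, let $Y(p)\subseteq H$ consist of the classes containing a tree accepted from $p$. We consider trees $(t,h)$ with an additional labelling $h\colon\{0,1\}^*\to H$. Call $h$ \emph{correct} if $t.v\in h(v)$ for all $v$.

Let $L_p$ be the set of correctly labelled trees with $h(\varepsilon)\notin Y(p)$. It is regular, and it is Borel if $M$ is Borel.

Let $K^p$ be the language of the following automaton. It runs $\bb B$ on $t$ from $p$. When it enters a state $p'$ of priority $3$ at a node $v\neq\varepsilon$, it accepts that subtree if $h(v)\in Y(p')$, and rejects otherwise. This automaton has index $(0,2)$.

We have $K^p\cap L_p=\varnothing$. Indeed, take an accepting run on a correctly labelled tree. The nodes where it stops simulating $\bb B$ form an antichain. At each of them, replace the subtree by an equivalent tree that is accepted from the state reached. The result is accepted by $\bb B$ from $p$, and it is equivalent to $t$ by Lemma~\ref{l:cong}. So $h(\varepsilon)\in Y(p)$.

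Apply Theorem~\ref{t:02} to each pair $(K^p,L_p)$. If some pair is Borel-hard, then $L_p$ is not Borel, and so neither is $M$. Otherwise we obtain B\"uchi languages $C_p\supseteq L_p$ disjoint from $K^p$. Let $C$ consist of the trees $t$ that have a labelling $h$, correct or not, such that
\[
h(\varepsilon)\notin Y(p_I),\qquad\text{and}\qquad
(t,h).v\in C_p\ \text{ whenever } h(v)\notin Y(p).
\]
This condition on $(t,h)$ is checked by an alternating automaton with priorities $\{1,2\}$. So its projection $C$ is B\"uchi.

If $t\notin M$, then the correct labelling witnesses $t\in C$, since $K\subseteq M$. Conversely, suppose that $h$ witnesses $t\in C$ and that $\rho$ is an accepting run of $\bb B$ on $t$. Call $v$ \emph{bad} if $h(v)\notin Y(\rho(v))$. The root is bad. If $v$ is bad, then $(t,h).v\notin K^{\rho(v)}$, so strictly below $v$ there is a bad node of priority $3$. Iterating gives a branch with infinitely many nodes of priority $3$, a contradiction. Hence $C\cap K=\varnothing$.
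\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bin}(1)]
By symmetry, assume that $L$ has index $(0,3)$. Theorem~\ref{t:03} with $K=M=L$ either shows that $L$ is not Borel, or gives a B\"uchi automaton for its complement. Apply Theorem~\ref{t:02} to this automaton and to $L$. Either $L$ is not Borel, or we obtain a weak separator, which must be the complement of $L$. As weak languages are Borel, this proves both claims.
\end{proof}

\section{Boolean combinations of $F_\sigma$ sets}\label{s:bc}

This section proves Theorem~\ref{t:bin}(2). Let $K$ and $L$ be regular. Let $\bb B_i$ be an automaton for $K$ if $i$ is even, and for $L$ if $i$ is odd.

\begin{definition}
A position of the game $\mathcal H_n$ consists of two states $s_i,r_i$ of $\bb B_i$ for each $i\in\{1,\dots,n\}$. At the start, these are the initial states. In each round:
\begin{enumerate}
\item $\exists$ picks a letter, and a transition on it for each of the $2n$ states;
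\item $\forall$ picks a direction, and the states are updated;
\item $\forall$ names a number $z\in\{1,\dots,n\}$, and $r_i$ is reset to $s_i$ for all $i<z$.
\end{enumerate}
Let $k$ be the greatest number named infinitely often. Player $\exists$ wins if the successive values of $r_k$ satisfy the parity condition.
\end{definition}

\begin{lemma}\label{l:H1}
If $K$ and $L$ are separated by a Boolean combination of $F_\sigma$ sets, then $\forall$ wins $\mathcal H_n$ for some odd $n$.
\end{lemma}

\begin{proof}
Suppose that $\exists$ wins $\mathcal H_n$. Given $z\in\{1,\dots,n\}^\omega$, let $\forall$ name $z(d)$ in round $d$ on every branch. Her answers define a tree $f(z)$, continuously in $z$. Let $k=\limsup z$. Following $s_k$ up to the last reset of $r_k$, if there is one, and $r_k$ afterwards, gives an accepting run of $\bb B_k$. So $f(z)\in K$ if $k$ is even, and $f(z)\in L$ if $k$ is odd.

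Every $G_\delta$ subset of $2^\omega$ reduces continuously to the set of sequences with infinitely many ones. Hence every Boolean combination of $F_\sigma$ sets reduces to an $\omega$-regular language. Through a deterministic parity automaton, it reduces further to $\{z\in\{1,\dots,n\}^\omega : \limsup z\text{ is even}\}$ for all large $n$. If $\exists$ won for all odd $n$, then all these Boolean combinations would reduce to the separator. This is impossible, as the difference hierarchy over $F_\sigma$ does not collapse~\cite[\S22.E]{Kec}.
\end{proof}

Fix an odd $n$ and a finite-memory winning strategy $\sigma$ for $\forall$ in $\mathcal H_n$. It wins from every configuration. Call a configuration \emph{$k$-fresh} if $r_i=s_i$ for all $i\le k$.

\begin{definition}
By induction on $k\le n$ we define languages $U_k(p)$, for the states $p$ of $\bb B_k$. A run $\rho$ of $\bb B_i$ on $t$ is \emph{$i$-safe} if $t.v\in U_i(\rho(v))$ for all $v$.

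A \emph{$k$-background} on $t$ for a configuration is a family of runs on $t$, one from each of its states $s_1,\dots,s_n,r_{k+1},\dots,r_n$, such that the run from $s_i$ is $i$-safe for every $i<k$.

An \emph{escape} is a finite $\sigma$-guided match from that configuration which ends when $\sigma$ first names a number above $k$. In it, $\exists$ must play the letters of $t$ and the transitions of the background along the chosen branch. She is free to choose the transitions for $r_1,\dots,r_k$.

Put $t\in U_k(p)$ if, for every $k$-fresh configuration with $s_k=p$, every $k$-background on $t$ admits an escape.
\end{definition}

\begin{lemma}\label{l:H2}
Each $U_k(p)$ is weak and contains all trees accepted by $\bb B_k$ from $p$.
\end{lemma}

\begin{proof}
Escapes are finite, and safety is checked node by node. By K\"onig's lemma, every background admits an escape iff there is a finite prefix of $t$ on which every partial background admits an escape. There are finitely many configurations, so by induction on $k$ this is expressible in $\wmso$.

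Let $\rho$ be an accepting run of $\bb B_k$ from $p$ on $t$. Suppose that some $k$-fresh configuration with $s_k=p$ has a $k$-background without an escape. Let $\exists$ follow this background, and follow $\rho$ with $r_k$. Then $\sigma$ never names a number above $k$, so $r_k$ is never reset. It suffices to make $\sigma$ name $k$ infinitely often, since $\exists$ then wins against $\sigma$.

For $k=1$ this is automatic. For $k>1$, suppose that the match is at a node $v$ in a $(k-1)$-fresh configuration, as it is initially. By safety, $t.v\in U_{k-1}(s_{k-1})$. The given background and $\rho$ together restrict to a $(k-1)$-background on $t.v$. So $\exists$ can continue until $\sigma$ names a number above $k-1$, which must be $k$. The configuration is then $(k-1)$-fresh again, and she repeats the procedure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bin}(2)]
Choose $n$ and $\sigma$ by Lemma~\ref{l:H1}. Let $W$ consist of the trees on which, for each even $i<n$, the automaton $\bb B_i$ has an $i$-safe run from its initial state. By K\"onig's lemma and Lemma~\ref{l:H2}, $W$ is weak. Accepting runs of $\bb B_i$ are $i$-safe by the same lemma, so $K\subseteq W$.

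Suppose that $t\in W\cap L$. Then $i$-safe runs exist for odd $i$ as well, so the initial configuration has an $n$-background on $t$. This configuration is $n$-fresh and $\bb B_n$ accepts $t$. By Lemma~\ref{l:H2} there is an escape. But $\sigma$ cannot name a number above $n$.
\end{proof}

\section{Expressiveness modulo bisimilarity}\label{s:bis}

Three propositions connect binary trees with LTSs. We state them, derive the main theorems, and then prove them.

\begin{proposition}\label{p:disj}
From a disjunctive automaton $\bb D$ with priorities in $\{1,2,3\}$ one can construct a tree automaton of index $(0,3)$ whose language $K\subseteq\code{\bb D}$ contains all saturated codes in $\code{\bb D}$.
\end{proposition}

\begin{proposition}\label{p:sat}
Let $\psi\in\muML$, and let $C\supseteq\code\psi$ be a B\"uchi language such that every saturated code in $C$ lies in $\code\psi$. Then $\code\psi$ is effectively B\"uchi.
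\end{proposition}

\begin{proposition}\label{p:back}
Let $\mathsf C$ be a bisimulation-closed class of countable LTSs whose set of codes is weak. Then one can construct a formula of $\mucML$ defining $\mathsf C$ over countable LTSs.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fact~\ref{f:modal}(2) shows that (1) implies (2). If (2) holds, then $\code\phi$ is weak and hence Borel. We describe a procedure that either shows that $\phi$ is not Borel, or returns an equivalent formula of $\mucML$. This gives the remaining implication as well as decidability.

Since $\mucML$ is closed under negation, we may assume that the disjunctive automaton is for $\phi$ itself. Take $K\subseteq\code\phi$ from Proposition~\ref{p:disj}, and apply Theorem~\ref{t:03} with $M=\code\phi$. Unless it reports that $\phi$ is not Borel, we obtain a B\"uchi language $C\supseteq\code{\neg\phi}$ disjoint from $K$. Every saturated code in $C$ then lies in $\code{\neg\phi}$. By Proposition~\ref{p:sat}, $\code{\neg\phi}$ is B\"uchi.

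Now apply Theorem~\ref{t:02} to the pair $(\code{\neg\phi},\code\phi)$. Either $\phi$ is not Borel, or $\code\phi$ is weak. In the latter case Proposition~\ref{p:back} and Fact~\ref{f:modal}(1) give the required formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Theorem~\ref{t:bin}(2), applied to $\code\phi$ and its complement, shows that $\code\phi$ is weak. Apply Proposition~\ref{p:back} and Fact~\ref{f:modal}(1).
\end{proof}

\subsection{From disjunctive automata to tree automata}

\begin{proof}[Proof of Proposition~\ref{p:disj}]
At a state $u$ of the decoded LTS, the tree automaton is in a state $a$ of $\bb D$, with its original priority. It picks a disjunct $\nabla S$ of the transition and walks down the spine of $u$. It sends one element of $S$ to each present left child, and accepts at the absent ones. It remembers which elements of $S$ have not yet been sent. Spine nodes below $u$ have priority $1$ while there are such elements, and priority $0$ afterwards.

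A branch that stays on a spine is accepting iff all of $S$ is sent. On a branch through infinitely many states, the spine priorities do not affect the outcome, since the priorities of $\bb D$ are at least $1$. So an accepting run gives a winning strategy for $\exists$, and $K\subseteq\code{\bb D}$.

Conversely, fix a winning strategy for $\exists$ on $\dec(t)$, where $t$ is saturated. We build a run from the root down. With each state $u$ we keep a position $(a,u')$ of a match guided by this strategy, where $u'$ is bisimilar to $u$. Her move there satisfies some $\nabla S$. For each $b\in S$, take a successor of $u'$ marked $b$, and a successor of $u$ bisimilar to it. By saturation these successors of $u$ can be chosen distinct. Each remaining successor of $u$ is bisimilar to a successor of $u'$, which has some mark in $S$. This assigns one position to every successor of $u$, and the resulting run is accepting.
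\end{proof}

\subsection{From B\"uchi automata to modal automata}

\begin{definition}
Let $\bb C$ be a B\"uchi automaton on codes, with state set $Q$. A \emph{row} for $q\in Q$ and a colour $c$ consists of transitions $(q_n,a_n,q'_n,q_{n+1})$, for $n\in\omega$, and a set $I\subseteq\omega$, such that:
\begin{itemize}
\item $q_0=q$ and $a_0=(c,\text{present})$;
\item infinitely many $q_n$ have priority $2$;
\item for $n\notin I$, the state $q_n'$ accepts some tree with an absent root.
\end{itemize}
Let $f_n$ be the greatest priority of $q_0,\dots,q_n$, and put $b_n=(q'_n,f_n)$. Let $\Gamma=\{b_n: n\in I\}$, and let $\Pi\subseteq\Gamma$ consist of the values taken for infinitely many $n\in I$. The \emph{formula} of the row is
\[
(\Gamma,\Pi)\ :=\ \bigwedge_{b\in\Gamma}\Diamond b\ \wedge\ \Box\bigvee\Pi .
\]
The modal automaton $\bb C^\Diamond$ has the states $(q,f)\in Q\times\{1,2\}$, with priority $f$, and initial state $(q_I,1)$. Its transition from $(q,f)$ on $c$ is the disjunction of the formulas of all rows for $q$ and $c$.

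We say that $\bb C^\Diamond$ \emph{loosely accepts} $\bb S$ if $\exists$ wins the following easier game. In each round she picks a disjunct $(\Gamma,\Pi)$ and marks a witness with each $b\in\Gamma$. Only the successors that are not witnesses need a mark from $\Pi$.
\end{definition}

Every state in a set $\Pi$ has priority $2$. The automaton $\bb C^\Diamond$ is computable, because the rows with a given formula form an $\omega$-regular set.

\begin{lemma}\label{l:rows}
Let $\bb S$ be a countable LTS.
\begin{enumerate}
\item If $\bb C$ accepts every code of $\bb S$, then $\bb C^\Diamond$ accepts $\bb S$.
\item If $\bb C^\Diamond$ loosely accepts $\bb S$, then $\bb C$ accepts some code of $\bb S$. If $\bb C^\Diamond$ accepts $\bb S$, this code can be chosen saturated.
\item The language $\code{\bb C^\Diamond}$ is effectively B\"uchi.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Encode $\bb S$ by unravelling it, with a present root, listing every successor of a state infinitely often along its spine. Take an accepting run on this code. At a state $s$, player $\exists$ keeps a node $u$ representing $s$, and plays the row that the run uses on the spine of $u$. She marks each successor $s'$ with all $b_n$ such that $u1^n0$ represents $s'$. There are infinitely many such $n$, so one of these marks is in $\Pi$. After the move of $\forall$ she passes to a corresponding node $u1^n0$. An infinite match thus follows a branch of the run, and so it sees priority $2$ infinitely often.

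(2) We build a code and a run from the root down, attaching to each state of the code a position $((q,f),s)$ of a match guided by her winning strategy. Take a row for the disjunct that she chooses there, and use it for the spine. For $n\notin I$, attach at the $n$th left child a tree with an absent root that is accepted from $q_n'$. For $n\in I$, we attach a position $(b_n,s_n)$, where $s_n$ is a successor of $s$ marked $b_n$.

The first index with a given value $b$ receives the witness for $b$. If $b\in\Pi$, infinitely many indices with value $b$ remain, and we use them to list every successor marked $b$ infinitely often. Any other index receives the witness again. Every successor is used at least once, so we obtain a code of $\bb S$. If every successor has a mark in $\Pi$, the code is saturated.

The run is accepting on branches that stay on a spine, by the definition of a row. On branches through infinitely many states it is accepting because her strategy is winning. All other branches end in one of the attached accepting runs.

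(3) An alternating automaton simulates $\bb C^\Diamond$ on codes. It evaluates $\Diamond b$ by a search along the spine with priority $1$. It evaluates $\Box\bigvee\Pi$ by a universal walk along the spine with priority $2$. Such a walk can only be left for a state of priority $2$, so it does not change the outcome of a match through infinitely many states. Now apply Fact~\ref{f:tree}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sat}]
Let $\bb C$ be a B\"uchi automaton for $C$. By parts (1) and (2) of Lemma~\ref{l:rows}, $\code{\bb C^\Diamond}=\code\psi$. Apply part~(3).
\end{proof}

\subsection{From modal automata to continuous formulas}

\begin{proof}[Proof of Proposition~\ref{p:back}]
Take B\"uchi automata $\bb C_1$ and $\bb C_2$ for the set of codes of $\mathsf C$ and for its complement. Put $\bb E=\bb C_1^\Diamond$ and $\bb F=\bb C_2^\Diamond$. By Lemma~\ref{l:rows}, these define $\mathsf C$ and its complement over countable LTSs, and no countable LTS is loosely accepted by both.

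Consider the following game on pairs $(a,b)$ of states of $\bb E$ and $\bb F$, starting from the initial pair. Player $\exists$ picks a colour, disjuncts $(\Gamma,\Pi)$ and $(\Gamma',\Pi')$ of the two transitions on that colour, and maps $g\colon\Gamma\to\Pi'$ and $g'\colon\Gamma'\to\Pi$. Player $\forall$ makes either a \emph{left move} to $(a',g(a'))$ with $a'\in\Gamma$, or a \emph{right move} to $(g'(b'),b')$ with $b'\in\Gamma'$. A player who cannot move loses. An infinite match is won by $\exists$ if both components see priority $2$ infinitely often.

The tree of a winning strategy for $\exists$ would be a countable LTS loosely accepted by both automata. So $\forall$ has a finite-memory winning strategy $\sigma$. Let $N$ be its number of configurations.

Define a modal automaton $\bb E_N$ with states $X^a_j$ of priority $0$, for $j\le N$, and $R^a_j$ of priority $1$, for $j<N$. Here $a$ ranges over the states of $\bb E$, and the initial state is $X_N^{a_I}$. The transitions of $X_0^a$ are $\top$. The other transitions are as follows, where $(\Gamma,\Pi)$ ranges over the disjuncts of the transition of $\bb E$ from $a$ on the given colour:
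\begin{align*}
X^a_{j+1}&:\quad \bigvee_{(\Gamma,\Pi)}\Big(\bigwedge_{a'\in\Gamma}\Diamond R^{a'}_j\ \wedge\ \Box\bigvee_{a'\in\Pi}X^{a'}_{j+1}\Big),\\
R^a_j&:\quad \bigvee_{(\Gamma,\Pi)}\Big(\bigwedge_{\substack{a'\in\Gamma\\ \Omega(a')=1}}\Diamond R^{a'}_j\ \wedge\bigwedge_{\substack{a'\in\Gamma\\ \Omega(a')=2}}\Diamond X^{a'}_j\ \wedge\ \Box\bigvee_{a'\in\Pi}X^{a'}_j\Big).
\end{align*}
This automaton is continuous-weak. By Fact~\ref{f:modal}(2), it suffices to show that it defines $\mathsf C$.

If $\bb E$ accepts $\bb S$, then $\exists$ wins for $\bb E_N$ by copying her strategy. Indeed, a match that stayed in the states $R_j$ forever would give a match of $\bb E$ in which the priority is eventually $1$.

Suppose that both $\bb E_N$ and $\bb F$ accept $\bb S$. Let $\exists$ play against $\sigma$ by following her two winning strategies at a common state of $\bb S$. They supply the two disjuncts. A witness for an element of $\Gamma$ also has a mark from $\Pi'$, which defines $g$; the map $g'$ is defined symmetrically. After the move of $\forall$ she passes to the corresponding witness. She can continue until $\bb E_N$ reaches a state $X_0$, and $\forall$ does not get stuck, since $\sigma$ is winning.

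The match cannot stay in the states $R_j$ forever, because her strategy for $\bb E_N$ is winning. Nor can it stay in the states $X_{j+1}$ forever. In that case all further moves would be right moves, so the left component would always have priority $2$. The right component satisfies the parity condition by her strategy for $\bb F$, so she would beat $\sigma$.

The match therefore passes through $X_N,R_{N-1},X_{N-1},\dots,X_0$. The step from $X_{j+1}$ to $R_j$ is a left move, so it gives the right component priority $2$. The step from $R_j$ to $X_j$ gives the left component priority $2$. Among the $N+1$ moments at which the match enters some $X_j$, counting the start, two have the same configuration. Repeating the rounds between them defeats $\sigma$. This contradiction shows that $\bb E_N$ defines $\mathsf C$.
\end{proof}

\begin{remark}
Proposition~\ref{p:back} does not assume that $\mathsf C$ is $\muML$-definable. Over countable LTSs it therefore contains the inclusion $\wmso/\bis\subseteq\mucML$ of~\eqref{eq:w}, and it extends that inclusion to $\wmso$-formulas that may consult an enumeration of the successors. It also shows that the full conjecture~\eqref{eq:conj} would follow from its counterpart on binary trees.
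\end{remark}

\end{document}
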